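\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[matrix,arrow]{xy}
\usepackage{theorem}
\usepackage[a4paper,width=160mm,height=230mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
{\theorembodyfont{\upshape}\newtheorem{example}[theorem]{Example}}
\newenvironment{pf}{\noindent{\em Proof\ }: }{\hspace*{\fill}$\Box$\par\medskip}

\def\dist{\mathrel{\ooalign{$\longrightarrow$\cr\hidewidth$\circ$\hidewidth\cr}}}
\def\o{^{\mathsf{o}}}
\def\s{_{\mathsf{s}}}
\def\cc{_{\mathsf{cc}}}
\def\syc{_{\mathsf{sc}}}
\def\Q{\mathcal{Q}}
\def\bbA{\mathbb{A}}
\def\bbB{\mathbb{B}}
\def\Cat{\mathsf{Cat}}
\def\Dist{\mathsf{Dist}}
\def\Map{\mathsf{Map}}
\def\Sym{\mathsf{Sym}}
\def\tensor{\otimes}

\title{Symmetry and Morita equivalence \\ of quantaloid-enriched categories}
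\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Heymans and Stubbe's theorem characterising Cauchy-bilateral quantaloids. Their elementary condition says that symmetrisation preserves Morita equivalences. Every left adjoint distributor is a functor followed by the inverse of a Morita equivalence, and so it can be symmetrised one factor at a time. This observation replaces the calculations with distributors in the original proof. It also shows that the adjointness required in one of the equivalent conditions is automatic.
\end{abstract}

\section{Introduction}

A category $\bbA$ enriched in a small involutive quantaloid $\Q$ has both a Cauchy completion $\bbA\cc$ and a symmetrisation $\bbA\s$. For the generalised metric spaces of F.W.~Lawvere [1973] the two constructions are compatible, but R.~Betti and R.F.C.~Walters [1982] found a base over which completion can destroy symmetry. H.~Heymans and I.~Stubbe [2011] introduced a symmetric completion $(-)\syc$ and a comparison functor
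$$L_\bbA\colon(\bbA\s)\syc\longrightarrow(\bbA\cc)\s.$$
Their main result (Theorem 3.7 of their paper) states the equivalence of five conditions. The first is the invertibility of $L$, the next three concern the symmetrisation of left adjoint distributors, and the last is an elementary property of $\Q$, called {\em Cauchy-bilaterality}. Their proof computes with infima of distributors to show that $L_\bbA$ is a full embedding, establishes a counit inequality and a reconstruction formula for symmetrised distributors, and then lifts the problem from presheaves to distributors. One more computation with infima, and the identification of the counit of an unknown adjunction, complete it. Recently Stubbe [2026], following up on work of J.~Guti\'errez Garc\'{\i}a and U.~H\"ohle [2025] on a weaker condition, recast the link between the elementary property and symmetrised distributors in terms of bimodules and universal monads; for his results on the distributive law he reuses arguments from the 2011 paper.

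In this paper we prove the whole theorem by symmetrising {\em functors}. Any left adjoint distributor $\Psi\colon\bbA\dist\bbB$ is a fraction
$$\bbA\stackrel{F}{\longrightarrow}\bbB\cc\stackrel{Y}{\longleftarrow}\bbB$$
whose denominator, the Yoneda embedding, is a Morita equivalence. The symmetrisation of $\Psi$ is the corresponding fraction of $F\s$ and $Y\s$, provided that $Y\s$ is still a Morita equivalence, and Cauchy-bilaterality guarantees exactly this. There is then no unit or counit to check, and no passage from presheaves to distributors. The reconstruction formula becomes the naturality of $\bbA\s\to\bbA$, and the full faithfulness of $L$ is read off from the invertibility of $Y\s$ as a distributor. We never have to commute a composite with an infimum. In the opposite direction we do not need to know the counit of an adjunction, only that functors preserve isomorphisms; this makes our Theorem \ref{main} slightly stronger than the original.

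The idea of relating Cauchy-bilaterality to density is due to D.~Hofmann and Stubbe [2016, Section 4.2], who compare the closure operators of $\bbA$ and $\bbA\s$ in connection with a strong form of that property. The test category in the implication $(2\Rightarrow5)$ below, and the choice of coreflection in condition 4, are those of Heymans and Stubbe. Extending a functor to fractions is a familiar device [Gabriel and Zisman, 1967]. Our contribution is to derive the theorem from it. All the lemmas we use are proved here; general background on $\Q$-categories can be found in [Stubbe, 2005].

\section{Morita equivalences and symmetric categories}

This section fixes notation and recalls three standard lemmas. Throughout, $\Q$ is a small quantaloid: its hom-sets are complete lattices, and composition preserves suprema in each variable.

A $\Q$-category $\bbA$ has a set of objects $x$, with types $tx\in\Q$, and arrows $\bbA(y,x)\colon tx\to ty$ satisfying $\bbA(z,y)\circ\bbA(y,x)\leq\bbA(z,x)$ and $1_{tx}\leq\bbA(x,x)$. A functor $F\colon\bbA\to\bbB$ is a type-preserving map with $\bbA(y,x)\leq\bbB(Fy,Fx)$; it is fully faithful if equality always holds. These form the category $\Cat(\Q)$. A distributor $\Phi\colon\bbA\dist\bbB$ is a matrix of arrows $\Phi(b,a)\colon ta\to tb$ with $\bbB(b',b)\circ\Phi(b,a)\circ\bbA(a,a')\leq\Phi(b',a')$. Distributors form a quantaloid $\Dist(\Q)$, with elementwise suprema and infima, the hom-matrices as identities, and composition $(\Psi\tensor\Phi)(c,a)=\bigvee_b\Psi(c,b)\circ\Phi(b,a)$.

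We call $\Psi\colon\bbA\dist\bbB$ a left adjoint if there is a (necessarily unique) $\Psi^*\colon\bbB\dist\bbA$ with $\bbA\leq\Psi^*\tensor\Psi$ and $\Psi\tensor\Psi^*\leq\bbB$. Left adjoints form a category $\Map(\Dist(\Q))$, which contains all invertible distributors. A functor $F\colon\bbA\to\bbB$ gives a left adjoint $F_*=\bbB(-,F-)$, with right adjoint $F^*=\bbB(F-,-)$, and $F\mapsto F_*$ is functorial. Composing with such distributors is substitution:
\begin{equation}\label{subst}
(H^*\tensor\Phi\tensor F_*)(y,x)=\Phi(Hy,Fx).
\end{equation}

\begin{definition}
A functor $W\colon\bbA\to\bbB$ is a {\em Morita equivalence} if the distributor $W_*$ is invertible. Its inverse is then $W^*$.
\end{definition}
These are also known as the fully faithful Cauchy dense functors; see [Do\~na Mateo, 2025] for an account over a monoidal base. They can be recognised on the diagonal:

\begin{lemma}\label{dense}
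A functor $W\colon\bbA\to\bbB$ is a Morita equivalence if and only if it is fully faithful and, for every $b\in\bbB$,
\begin{equation}\label{density}
1_{tb}\leq\bigvee_{a\in\bbA}\bbB(b,Wa)\circ\bbB(Wa,b).
\end{equation}
\end{lemma}
\begin{pf}
By \eqref{subst}, full faithfulness means $W^*\tensor W_*=\bbA$. The distributor $D=W_*\tensor W^*$ always satisfies $D\leq\bbB$, and \eqref{density} reads $1_{tb}\leq D(b,b)$. This is necessary for $D=\bbB$. It is also sufficient, because it gives $\bbB(b',b)\leq\bbB(b',b)\circ D(b,b)\leq D(b',b)$.
\end{pf}

For $X\in\Q$, let $*_X$ be the $\Q$-category with one object, of type $X$, and hom-arrow $1_X$. A presheaf of type $X$ on $\bbB$ is a distributor $\psi\colon *_X\dist\bbB$. The left adjoint presheaves are the objects of the {\em Cauchy completion} $\bbB\cc$, in which $\bbB\cc(\psi,\chi)=\psi^*\tensor\chi$. The Yoneda embedding $Y\colon\bbB\to\bbB\cc$ sends $b$ to $\bbB(-,b)$, whose right adjoint is $\bbB(b,-)$. Thus \eqref{subst} gives
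\begin{equation}\label{yoneda}
\bbB\cc(Yb,\psi)=\psi(b)\qquad\mbox{and}\qquad\bbB\cc(\psi,Yb)=\psi^*(b).
\end{equation}

\begin{lemma}\label{fraction}
The functor $Y\colon\bbB\to\bbB\cc$ is a Morita equivalence, and every left adjoint $\Psi\colon\bbA\dist\bbB$ equals $Y^*\tensor F_*$ for some functor $F\colon\bbA\to\bbB\cc$.
\end{lemma}
\begin{pf}
By \eqref{yoneda}, $Y$ is fully faithful, and \eqref{density} at the object $\psi$ is the unit of $\psi\dashv\psi^*$. The presheaf $Fa=\Psi\tensor\bbA(-,a)=\Psi(-,a)$ is a composite of left adjoints, with right adjoint $\Psi^*(a,-)$. The unit $\bbA\leq\Psi^*\tensor\Psi$ says that $F$ is a functor, and $(Y^*\tensor F_*)(b,a)=\bbB\cc(Yb,Fa)=\Psi(b,a)$.
\end{pf}

From now on $\Q$ is {\em involutive}: a monotone operation sends each $f\colon X\to X'$ to an arrow $f\o\colon X'\to X$, with $(g\circ f)\o=f\o\circ g\o$ and $(f\o)\o=f$. The {\em symmetrisation} $\bbA\s$ of a $\Q$-category $\bbA$ has the same objects, and hom-arrows
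$$\bbA\s(y,x)=\bbA(y,x)\wedge\bbA(x,y)\o.$$
We call $\bbA$ {\em symmetric} if $\bbA\s=\bbA$; examples are every $\bbA\s$ and every $*_X$. The object map of a functor $F\colon\bbA\to\bbB$ also defines a functor $F\s\colon\bbA\s\to\bbB\s$. This makes $(-)\s$ right adjoint to the inclusion of the full subcategory $\Sym\Cat(\Q)$ of symmetric $\Q$-categories. The counit $S\colon\bbA\s\to\bbA$ is the identity on objects; we write $S$ for all its components.

A distributor $\Phi\colon\bbA\dist\bbB$ between symmetric $\Q$-categories has an involute $\Phi\o\colon\bbB\dist\bbA$, given by $\Phi\o(a,b)=\Phi(b,a)\o$. It is a {\em symmetric left adjoint} if $\Phi\dashv\Phi\o$. Such distributors compose, and form the category $\Sym\Map(\Sym\Dist(\Q))$. For a functor $F$ between symmetric $\Q$-categories we have $F^*=(F_*)\o$. Hence $F_*$ is a symmetric left adjoint, and if $F$ is a Morita equivalence then its inverse $F^*$ is a symmetric left adjoint too. The last lemma is the usual argument for maps in an allegory [Freyd and Scedrov, 1990].

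\begin{lemma}\label{discrete}
If $\Phi\leq\Theta$ are parallel symmetric left adjoints, then $\Phi=\Theta$.
\end{lemma}
\begin{pf}
$\Theta\leq\Theta\tensor\Phi\o\tensor\Phi\leq\Theta\tensor\Theta\o\tensor\Phi\leq\Phi$.
\end{pf}

\section{Cauchy completion and symmetrisation}

Two constructions from [Heymans and Stubbe, 2011] enter the statement of the theorem. First, for a symmetric $\bbA$, the {\em symmetric completion} $\bbA\syc$ is the full subcategory of $\bbA\cc$ on the symmetric left adjoint presheaves. It is symmetric, because $\bbA\syc(\theta,\phi)=\theta\o\tensor\phi$. Both completions send a functor $F$ to the functor $F_*\tensor-$. For an arbitrary $\bbA$, the functor $S_*\tensor-\colon(\bbA\s)\syc\to\bbA\cc$ has a symmetric domain, so it factors as a functor
$$L_\bbA\colon(\bbA\s)\syc\longrightarrow(\bbA\cc)\s\colon\phi\mapsto S_*\tensor\phi,$$
which is natural in $\bbA$ because $S$ is.

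Second, the symmetrisation of a left adjoint $\Psi\colon\bbA\dist\bbB$ is the distributor $\Psi\s\colon\bbA\s\dist\bbB\s$ defined as $(S^*\tensor\Psi\tensor S_*)\wedge(S^*\tensor\Psi^*\tensor S_*)\o$. By \eqref{subst} its elements are
$$\Psi\s(b,a)=\Psi(b,a)\wedge\Psi^*(a,b)\o,$$
which is the form used in [Stubbe, 2026]. In particular $(F_*)\s=(F\s)_*$ for every functor $F$. Moreover, if $\bbA$ is symmetric and $\Phi\colon\bbA\dist\bbB\s$ is a symmetric left adjoint, then
\begin{equation}\label{below}
\Phi\leq(S_*\tensor\Phi)\s.
\end{equation}
Indeed, since $1_{tb}\leq\bbB(b,b)$, the elements of $S_*\tensor\Phi$ lie above those of $\Phi$, and the elements of its right adjoint $\Phi\o\tensor S^*$ lie above those of $\Phi\o$.

Conditions 1--5 below are those of [Heymans and Stubbe, 2011, Theorem 3.7], with the same numbering; we add condition 0.

\begin{theorem}\label{main}
Let $\Q$ be a small involutive quantaloid. Each of these statements implies the others:
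\begin{enumerate}\setcounter{enumi}{-1}
\item if $W$ is a Morita equivalence, then so is $W\s$;
\item $L_\bbA\colon(\bbA\s)\syc\to(\bbA\cc)\s$ is an isomorphism for all $\Q$-categories $\bbA$;
\item $\psi\s$ is a symmetric left adjoint for all left adjoint presheaves $\psi\colon *_X\dist\bbA$;
\item $\Psi\s$ is a symmetric left adjoint for all left adjoint distributors $\Psi\colon\bbA\dist\bbB$;
\item there is a right adjoint $G$ to the inclusion of $\Sym\Map(\Sym\Dist(\Q))$ in $\Map(\Dist(\Q))$ for which this square commutes:
$$\xymatrix@C=10ex@R=6ex{
\Cat(\Q)\ar[r]^-{(-)_*}\ar[d]_{(-)\s} & \Map(\Dist(\Q))\ar[d]^{G} \\
\Sym\Cat(\Q)\ar[r]_-{(-)_*} & \Sym\Map(\Sym\Dist(\Q))}$$
\item $\Q$ is {\em Cauchy-bilateral}: whenever arrows $(f_i\colon X\to X_i,\ g_i\colon X_i\to X)_{i\in I}$ satisfy
$$f_k\circ g_j\circ f_j\leq f_k,\qquad g_j\circ f_j\circ g_k\leq g_k\qquad(j,k\in I),\qquad 1_X\leq\bigvee_{i\in I}g_i\circ f_i,$$
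they also satisfy $1_X\leq\bigvee_{i\in I}(g_i\wedge f_i\o)\circ(g_i\o\wedge f_i)$.
\end{enumerate}
Furthermore, these conditions hold as soon as some functor $G$, adjoint or not, makes the square commute, and any such $G$ is given by $\Psi\mapsto\Psi\s$.
\end{theorem}
\begin{pf}
We show $5\Rightarrow0\Rightarrow3\Rightarrow2\Rightarrow5$, as well as $0\Leftrightarrow4$ and $0\Rightarrow1\Rightarrow5$.

$(5\Rightarrow0)$ Let $W\colon\bbA\to\bbB$ be a Morita equivalence. As $W$ is fully faithful, so is $W\s$. Fix $b\in\bbB$ and put $f_a=\bbB(Wa,b)$ and $g_a=\bbB(b,Wa)$ for $a\in\bbA$. The first two premises of 5 hold by composition in $\bbB$, and the third is \eqref{density} for $W$. The conclusion is \eqref{density} for $W\s$, so Lemma \ref{dense} applies.

$(0\Rightarrow3\Rightarrow2)$ Write $\Psi=Y^*\tensor F_*$ as in Lemma \ref{fraction}, so that $\Psi^*=F^*\tensor Y_*$. Then $\Psi\s(b,a)=\bbB\cc(Yb,Fa)\wedge\bbB\cc(Fa,Yb)\o=(\bbB\cc)\s(Yb,Fa)$, that is,
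\begin{equation}\label{key}
\Psi\s=(Y\s)^*\tensor(F\s)_*.
\end{equation}
Since $Y\s$ is a Morita equivalence, both factors are symmetric left adjoints. This proves 3, of which 2 is a special case.

$(0\Rightarrow4)$ Keep the same notation. By naturality of $S$, the diagram of functors
$$\xymatrix@C=9ex@R=5ex{
\bbA\s\ar[r]^-{F\s}\ar[d]_{S} & (\bbB\cc)\s\ar[d]^{S} & \bbB\s\ar[l]_-{Y\s}\ar[d]^{S} \\
\bbA\ar[r]_-{F} & \bbB\cc & \bbB\ar[l]^-{Y}}$$
commutes. Apply $(-)_*$ and invert the two arrows that point to the left. The bottom row becomes $\Psi$, and by \eqref{key} the top row becomes $\Psi\s$. Hence
\begin{equation}\label{natural}
S_*\tensor\Psi\s=\Psi\tensor S_*.
\end{equation}
If $\bbA$ is symmetric, this says that $\Psi=S_*\tensor\Phi$ for the symmetric left adjoint $\Phi=\Psi\s$. Any other such $\Phi$ lies below $\Psi\s$ by \eqref{below}, and so equals it by Lemma \ref{discrete}. Thus $S_*\colon\bbB\s\dist\bbB$ is a universal arrow from the inclusion to $\bbB$. The resulting right adjoint is $\Psi\mapsto\Psi\s$ by \eqref{natural}, and the square commutes because $(H_*)\s=(H\s)_*$ for every functor $H$.

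$(4\Rightarrow0)$ Let $G$ be any functor making the square commute. If $W_*$ is invertible, then so is $G(W_*)=(W\s)_*$. Moreover, Lemma \ref{fraction} and \eqref{key} give $G(\Psi)=G(Y_*)^{-1}\tensor G(F_*)=\Psi\s$. This also proves the last sentence of the theorem.

$(0\Rightarrow1)$ The universal property of $S_*\colon\bbB\s\dist\bbB$, applied to the domains $*_X$, says that $L_\bbB$ is bijective on objects, with inverse $\psi\mapsto\psi\s$. By \eqref{yoneda} we have $\psi\s(b)=(\bbB\cc)\s(Yb,\psi)$. So the equation $(Y\s)_*\tensor(Y\s)^*=(\bbB\cc)\s$, evaluated at $(\psi,\chi)$, reads
$$(\psi\s)\o\tensor\chi\s=(\bbB\cc)\s(\psi,\chi).$$
The bijection therefore preserves hom-arrows, and $L_\bbB$ is an isomorphism.

$(2\Rightarrow5$ and $1\Rightarrow5)$ Given a family satisfying the premises of 5, let $\bbA$ have objects $i\in I$, types $ti=X_i$, and hom-arrows
$$\bbA(i,i)=(f_i\circ g_i)\vee1_{X_i},\qquad\bbA(j,i)=f_j\circ g_i\quad(j\neq i).$$
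By the first premise, $\bbA$ is a $\Q$-category and $\psi(i)=f_i$ defines a presheaf $\psi\colon *_X\dist\bbA$. By the second, the $g_i$ form a distributor $\bbA\dist *_X$. It is right adjoint to $\psi$: the unit is the third premise, and the counit is $f_j\circ g_i\leq\bbA(j,i)$. As $\psi\s(i)=f_i\wedge g_i\o$, the conclusion of 5 reads $1_X\leq(\psi\s)\o\tensor\psi\s$. Under condition 2 this is the unit of $\psi\s\dashv(\psi\s)\o$. Under condition 1 we have $\psi=S_*\tensor\phi$ for a symmetric left adjoint $\phi$, and \eqref{below} gives $1_X\leq\phi\o\tensor\phi\leq(\psi\s)\o\tensor\psi\s$.
\end{pf}

We also recover the two facts from which Heymans and Stubbe [2011, Corollary 3.9] obtain their distributive law. Here $\bbB$ is called Cauchy complete if each left adjoint presheaf on it has the form $\bbB(-,b)$.

\begin{corollary}
Over a small Cauchy-bilateral quantaloid, Cauchy completion preserves symmetry, and symmetrisation preserves Cauchy completeness.
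\end{corollary}
\begin{pf}
If $\bbB$ is symmetric, \eqref{natural} gives $\psi=\psi\s$ for each $\psi\in\bbB\cc$. Hence $\bbB\cc=\bbB\syc$, which is symmetric. Now let $\bbB$ be any Cauchy complete $\Q$-category, and let $\phi\in(\bbB\s)\cc=(\bbB\s)\syc$. Then $L_\bbB(\phi)=\bbB(-,b)$ for some $b$, so that $\phi=\bbB(-,b)\s=\bbB\s(-,b)$.
\end{pf}

\section{Examples}

We illustrate condition 0 on two known cases, both of which are treated through condition 5 in [Heymans and Stubbe, 2011].

\begin{example}[Generalised metric spaces]
Take Lawvere's quantale $([0,\infty],\bigwedge,+,0)$ with the identity involution. By Lemma \ref{dense}, a Morita equivalence is a distance-preserving map $W$ such that $\inf_a\big(d(b,Wa)+d(Wa,b)\big)=0$ for every point $b$ of its codomain. Symmetrisation replaces both summands by their maximum, which at most doubles the sum. So condition 0 holds.
\end{example}

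\begin{example}[Commutative groups]
Let $\Q$ be the quantale of subsets of a commutative group $\Gamma$, with pointwise multiplication and the identity involution. Let $\bbB$ have the elements of $\Gamma$ as objects, with $\bbB(y,x)=\{yx^{-1}\}$. The inclusion $W$ of the full subcategory on the object $1$ is a Morita equivalence, because $\bbB(x,1)\circ\bbB(1,x)=\{1\}$ for all $x$. But if $x^2\neq1$, then $\bbB\s(x,1)=\{x\}\cap\{x^{-1}\}$ is empty, and $W\s$ violates \eqref{density}. When $\Gamma$ has such an element, no functor whatsoever completes the square in Theorem \ref{main}. The group of order three gives the quantale of Betti and Walters' [1982] counterexample.
\end{example}

\section*{References}

\begin{list}{}{\leftmargin=2em\itemindent=-2em\itemsep=0pt}\small
\item R.~Betti and R.F.C.~Walters [1982], The symmetry of the Cauchy-completion of a category, in: {\em Category Theory}, Lecture Notes in Math.\ 962, Springer.
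\item A.~Do\~na Mateo [2025], Cauchy density, arXiv:2507.07869.
\item P.J.~Freyd and A.~Scedrov [1990], {\em Categories, Allegories}, North-Holland.
\item P.~Gabriel and M.~Zisman [1967], {\em Calculus of Fractions and Homotopy Theory}, Springer.
\item J.~Guti\'errez Garc\'{\i}a and U.~H\"ohle [2025], Quantaloid-enriched categories: Factorization, weak classifiers, and symmetry, arXiv:2510.10162.
\item H.~Heymans and I.~Stubbe [2011], Symmetry and Cauchy completion of quantaloid-enriched categories, {\em Theory Appl.\ Categ.}\ 25, 276--294; arXiv:1005.1018.
\item D.~Hofmann and I.~Stubbe [2016], Topology from enrichment: the curious case of partial metrics, arXiv:1607.02269.
\item F.W.~Lawvere [1973], Metric spaces, generalized logic, and closed categories, {\em Rend.\ Sem.\ Mat.\ Fis.\ Milano} 43, 135--166.
\item I.~Stubbe [2005], Categorical structures enriched in a quantaloid: categories, distributors and functors, {\em Theory Appl.\ Categ.}\ 14, 1--45.
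\item I.~Stubbe [2026], On symmetric adjoint distributors, Cauchy-bilateral quantaloids, and a distributive law, arXiv:2612.01402.
\end{list}

\end{document}
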